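\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathcal H^{N-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Signed mass and rigidity from one energy inequality]
{Signed Mass and Rigidity for Critical Finsler--Liouville Equations from One Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Tang, and Wang proved a sharp lower bound for the signed mass of entire solutions of $-Q_Nu=Ve^{Nu}$ that are bounded above, where $Q_N$ is a Finsler $N$-Laplacian and $V$ may change sign. We give a short proof based on one inequality for the energy of sublevel sets. The same inequality determines the Pohozaev boundary term at infinity with no growth condition on $V$. This leads to a short proof of their annular compactness theorem, and it removes the auxiliary hypothesis at infinity from their rigidity theorem.
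\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

By a theorem of Chen and Li~\cite{CL91}, the solutions of $-\Delta w=e^w$ in $\R^2$ with $e^w\in L^1$ form a single family under translations and dilations. Esposito~\cite{Esp} proved the corresponding result for the $N$-Laplacian in $\RN$, and Ciraolo and Li~\cite{CiLi} proved it for anisotropic $N$-Laplacians. In each case all solutions of finite mass have the same mass. This is no longer true when the exponential carries a variable coefficient.

Our subject is the equation
\begin{equation}\label{maineq}
 -Q_Nu=V(x)e^{Nu}\quad\text{in }\RN,\qquad N\ge2,
\end{equation}
with a prescribed function $V\in C^1(\RN)$ of arbitrary sign. Here
\[
 Q_Nu=\diver a_N(\nabla u),\qquad a_N=D\Phi_N,\qquad \Phi_N=F^N/N,
\]
and $F$ is a norm on $\RN$ such that, for some $\lambda_F>0$,
\begin{equation}\tag{$*$}\label{ass:F}
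 F\in C^2(\RN\setminus\{0\}),\qquad D^2(F^2/2)\ge\lambda_FI\quad\text{on }\RN\setminus\{0\}.
\end{equation}
We write
\[
 F^0(x)=\max_{F(\xi)=1}x\cdot\xi,\qquad W_r=\{F^0<r\},\qquad \kappa_N=|W_1|,\qquad N'=\frac N{N-1}.
\]
Solutions are understood in the sense of distributions and are taken in the class
\begin{equation}\label{eq:class}
 u\in C^1(\RN),\qquad \sup_{\RN}u<\infty,\qquad \int_{\RN}|V|e^{Nu}\dd x<\infty.
\end{equation}
No global bound on $\nabla u$ is assumed. The \emph{signed mass} and the associated slope are
\begin{equation}\label{eq:mass}
 M=\int_{\RN}Ve^{Nu}\dd x,\qquad \gamma_0=\Big(\frac M{N\kappa_N}\Big)^{1/(N-1)}.
\end{equation}
Lemma~\ref{lem:energy} shows that $M\ge0$, so $\gamma_0$ is always defined.

In the Euclidean plane, the logarithmic potential is available for the study of variable $V$; see Chen--Li~\cite{CL93} and Cheng--Lin~\cite{ChLin}. Struwe~\cite{Str} excluded solutions when $V-1$ is a negative definite quadratic form. M.~Li~\cite{Li} extended this to a class of functions that are nonincreasing along rays, by playing a lower bound for the mass against the Pohozaev identity. Liu, Tang, and Wang~\cite{LTW} recently carried out this program for \eqref{maineq}, where there is in general no representation formula. Theirs is the only proof we know in this generality. It is long, and its nonexistence statement needs an additional hypothesis at infinity. This suggests two questions.
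\begin{itemize}
\item[(Q1)] Do the mass bound and the annular compactness of~\cite{LTW} follow from energy estimates alone?
\item[(Q2)] Does nonexistence hold without the additional hypothesis?
\end{itemize}
The answer to both is yes.

\begin{defn}
Let $\gamma>-N$. We say that $V$ has lower cone growth of order $\gamma$ if
\begin{equation}\label{eq:cone}
 |V(x)|\ge c_0|x|^\gamma\quad\text{for }x\in\Gamma,\ |x|\ge R_0,
\end{equation}
where $\Gamma$ is a nonempty open cone with vertex $0$ and $c_0,R_0>0$. The upper growth condition is
\begin{equation}\label{eq:upper}
 \ln(e+|V(x)|)\le C_0[\ln(e+|x|)]^{N'}\quad\text{for }x\in\RN,
\end{equation}
with some $C_0>0$. Every polynomially bounded $V$ satisfies \eqref{eq:upper}.
\end{defn}

The main result to be proved is the signed-mass theorem \cite[Theorem~1.2]{LTW}.

\begin{thm}\label{thm:mass}
If \eqref{eq:cone} holds and $u$ is a solution of \eqref{maineq} in the class \eqref{eq:class}, then
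\[
 M>0\qquad\text{and}\qquad\gamma_0\ge1+\frac\gamma N.
\]
\end{thm}

\begin{rem}
Equality occurs for every $\gamma>-N$ by \cite[Proposition~5.2]{LTW}. As in \cite[Remark~2.16]{LTW}, the cone need only be measurable and of positive measure; our proof uses nothing more.
\end{rem}

The second theorem describes $\nabla u$ at infinity. Let $\nu$ be the outer Euclidean unit normal, and put
\[
 \mathcal P_u=(x\cdot\nabla u)\,a_N(\nabla u)-x\,\Phi_N(\nabla u).
\]

\begin{thm}\label{thm:annular}
Let $u$ be a solution of \eqref{maineq} in the class \eqref{eq:class}.
\begin{itemize}
\item[(i)] There are radii $r_j\to\infty$ such that
\begin{equation}\label{eq:PB}
 r_j\int_{\partial W_{r_j}}|V|e^{Nu}\dH\to0,\qquad
 \int_{\partial W_{r_j}}\mathcal P_u\cdot\nu\dH\to(N-1)\kappa_N\gamma_0^N.
\end{equation}
\item[(ii)] Under \eqref{eq:upper}, there are radii $R_j\to\infty$ such that \eqref{eq:PB} holds with $r_j=R_j$ and, for all $0<a<b<\infty$,
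\begin{equation}\label{eq:annular}
\begin{gathered}
 \int_{W_{bR_j}\setminus W_{aR_j}}F(\nabla u+\gamma_0\nabla\ln F^0)^N\dd x\to0,\\
 \int_{W_{bR_j}\setminus W_{aR_j}}F(\nabla u)^N\dd x\to N\kappa_N\gamma_0^N\ln\frac ba.
\end{gathered}
\end{equation}
If $\alpha_j$ is the mean of $u(R_j\,\cdot)+\gamma_0\ln F^0$ over $W_2\setminus\overline{W_1}$, then
\begin{equation}\label{eq:strong}
 u(R_j\,\cdot)-\alpha_j\to-\gamma_0\ln F^0\quad\text{strongly in }W^{1,N}_{loc}(\RN\setminus\{0\}).
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
Part (ii) contains \cite[Theorem~1.4 and Proposition~3.9]{LTW}, where \eqref{eq:cone} is also assumed. The conclusion of (i) is called the Pohozaev condition at infinity in~\cite{LTW}. It is verified there under \eqref{eq:cone} together with either \eqref{eq:upper} or $\nabla(u+\gamma_0\ln F^0)\in L^N(\RN\setminus W_1)$. Part (i) says that it always holds. In contrast, (ii) is false without an upper growth condition \cite[Remark~5.6]{LTW}.
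\end{rem}

Theorems~\ref{thm:mass} and~\ref{thm:annular}(i) answer (Q2).

\begin{thm}\label{thm:rigidity}
Suppose that \eqref{eq:cone} holds with $\gamma\ge N/(N-1)$ and that $x\cdot\nabla V\le0$ in $\RN$. Then \eqref{maineq} has no solution in the class \eqref{eq:class}.
\end{thm}

\begin{rem}
This contains \cite[Theorem~1.7 and Corollaries~1.8 and~1.10]{LTW} and, in the Euclidean plane, \cite[Theorem~1.3]{Li}. It also applies to functions such as $V=2-e^{x_1^2}$, which violate \eqref{eq:upper}. The exponent $N/(N-1)$ is optimal by \cite[Proposition~5.8]{LTW}.
\end{rem}

The proofs start from $v=\sup u+1-u$ and the inequality
\begin{equation}\label{eq:key}
 \int_{\{v<t\}}F(\nabla v)^N\dd x\le(M+o(1))\,t\quad\text{as }t\to\infty,
\end{equation}
which comes from a single test function. Fix $\beta>\gamma_0$. Integrating along rays, we bound the minimum of $v$ on $\partial W_r$. Morrey's inequality then gives $v<\beta\ln r$ on the \emph{whole} sphere, except for a set of radii of finite logarithmic measure. Theorem~\ref{thm:mass} follows by inserting this pointwise bound in $\int|V|e^{Nu}$. The annular normalizations, Moser--Trudinger inequality, level-set flux identity, and analysis of sublevel components in \cite[Section~2]{LTW} are not needed for this theorem.

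For Theorem~\ref{thm:annular} we use \eqref{eq:key} again. It shows that, on average, these spheres carry asymptotically no more energy than their flux forces them to carry. By uniform convexity, the gradient is close to that of the logarithm on most of them, which proves (i). One integration by parts between two such spheres, with Trudinger's inequality, proves (ii). This replaces the harmonic comparison and oscillation iteration of \cite[Section~3]{LTW}. It also dispenses with the three results on which they rest: a Brezis--Merle estimate, $C^{1,\alpha}$ estimates, and a Liouville theorem in $\RN\setminus\{0\}$.

Several ingredients are borrowed. The function $v$, the use of $\nabla\ln v\in L^N$, and the comparison of sublevel energy with the capacity of a Wulff annulus come from~\cite{LTW}; our integration along rays is the classical computation of that capacity. Linear bounds for truncated energies are standard for equations with $L^1$ data~\cite{BBG}. The control of oscillation on spheres by the $N$-energy is Gehring's oscillation lemma~\cite{Geh}, and the underlying embedding also appears in \cite[Lemma~2.12]{LTW}. For right-hand sides of one sign, logarithmic asymptotics outside exceptional sets were obtained by Arsove--Huber~\cite{AH}, Ma--Qing~\cite{MQ}, and Ma~\cite{Ma}, and Catino, Monticelli, and Roncoroni~\cite{CMR} use capacity to relate mass and decay.

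Section~\ref{sec:mass} contains the complete proof of Theorem~\ref{thm:mass}. Sections~\ref{sec:annular} and~\ref{sec:rigidity} treat Theorems~\ref{thm:annular} and~\ref{thm:rigidity}. No result of~\cite{LTW} is used in the proofs.

\section{Sublevel energy and the signed-mass threshold}\label{sec:mass}

From now on $u$ is a solution in the class \eqref{eq:class}, and
\[
 f=Ve^{Nu}\in L^1(\RN),\qquad v=\sup_{\RN}u+1-u\ge1,\qquad \omega=N\kappa_N.
\]
Because $a_N$ is odd,
\begin{equation}\label{eq:v}
 \diver a_N(\nabla v)=f\quad\text{in }\RN.
\end{equation}
The positive constants $c,C$ may depend on $N,F,V,u$, but not on radii or indices.

\subsection{Wulff coordinates and the energy inequality}

Homogeneity, the triangle inequality, and the definition of $F^0$ give
\begin{equation}\label{eq:basic}
 a_N(\xi)\cdot\xi=F(\xi)^N,\qquad |a_N(\xi)\cdot\zeta|\le F(\xi)^{N-1}F(\zeta),\qquad |x\cdot\xi|\le F^0(x)F(\xi).
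\end{equation}
Equip $\Sigma=\partial W_1$ with the measure $\mathrm d\mu=\theta\cdot\nu\dH$. It is comparable to surface measure and has total mass $\omega$. In the coordinates $x=e^s\theta$, with $s\in\R$ and $\theta\in\Sigma$, we have $\mathrm dx=e^{Ns}\dd s\dd\mu$. Define
\[
 p(s,\theta)=e^s(\nabla v)(e^s\theta),\qquad\text{so that}\qquad F(\nabla v)^N\dd x=F(p)^N\dd s\dd\mu.
\]
The hypersurface $\Sigma$ is bi-Lipschitz equivalent to $\mathbb S^{N-1}$, which is connected and has dimension less than $N$. Morrey's inequality therefore gives
\begin{equation}\label{eq:morrey}
 \big(\osc_\Sigma g\big)^N\le C\int_\Sigma F(\nabla g)^N\dd\mu\qquad\text{for }g\in C^1(\RN).
\end{equation}

\begin{lem}\label{lem:energy}
For every $t>0$,
\begin{equation}\label{eq:energy}
 E(t):=\int_{\{v<t\}}F(\nabla v)^N\dd x\le\int_{\RN}f\,(t-v)_+\dd x.
\end{equation}
Consequently \eqref{eq:key} holds, $M\ge0$, and $\nabla\ln v\in L^N(\RN)$.
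\end{lem}

\begin{proof}
The cutoff $\eta_k=\min\{1,(2-k^{-1}\ln F^0)_+\}$ equals one on $W_{e^k}$, has compact support, and satisfies $\int F(\nabla\eta_k)^N\dd x=\omega k^{1-N}$. Since $v\ge1$, the function $\phi_k=(t\eta_k-v)_+$ is Lipschitz with compact support, and
\[
 E_k=\int_{\{v<t\eta_k\}}F(\nabla v)^N\dd x<\infty.
\]
Test \eqref{eq:v} with $\phi_k$. By \eqref{eq:basic} and H\"older's inequality,
\begin{align*}
 E_k&=\int_{\RN}f\phi_k\dd x+t\int_{\{v<t\eta_k\}}a_N(\nabla v)\cdot\nabla\eta_k\dd x\\
 &\le\int_{\RN}f\phi_k\dd x+t\,E_k^{1/N'}(\omega k^{1-N})^{1/N}.
\end{align*}
As $0\le\phi_k\le t$ and $1/N'<1$, the sequence $E_k$ is bounded, so the last term tends to zero as $k\to\infty$. Fatou's lemma on the left and dominated convergence on the right give \eqref{eq:energy}.

As $t\to\infty$, the quotient $(t-v)_+/t\in[0,1]$ tends to one pointwise. This proves \eqref{eq:key}, and $M\ge0$ follows because $E\ge0$. Finally, $E(t)\le t\|f\|_{L^1}$ and $N\ge2$, so Fubini's theorem gives
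\[
 \int_{\RN}\frac{F(\nabla v)^N}{v^N}\dd x=N\int_1^\infty\frac{E(t)}{t^{N+1}}\dd t<\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mass}}

The energy inequality yields a pointwise bound on most spheres.

\begin{prop}\label{prop:spheres}
For every $\beta>\gamma_0$, the set
\[
 Z_\beta=\Big\{s>0:\ \max_{\theta\in\Sigma}v(e^s\theta)\ge\beta s\Big\}
\]
has finite Lebesgue measure.
\end{prop}

\begin{proof}
Fix $\beta_1\in(\gamma_0,\beta)$ and let $K=\max_\Sigma v$. We claim that
\begin{equation}\label{eq:min}
 \min_{\theta\in\Sigma}v(e^s\theta)<\beta_1s\quad\text{for all large }s.
\end{equation}
Suppose that the minimum is at least $t:=\beta_1s>K$. For each $\theta$, the function $\tau\mapsto\min\{v(e^\tau\theta),t\}$ then gains at least $t-K$ between $\tau=0$ and $\tau=s$. Its derivative is $\theta\cdot p\le F(p)$ where $v<t$, and vanishes almost everywhere else. H\"older's inequality in $\tau$, followed by integration in $\theta$, gives
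\[
 \frac{\omega\,(t-K)^N}{s^{N-1}}\le E(t).
\]
If this happened for arbitrarily large $s$, division by $t$ and \eqref{eq:key} would give $\omega\beta_1^{N-1}\le M=\omega\gamma_0^{N-1}$, which is false. This proves \eqref{eq:min}.

For all large $s\in Z_\beta$ we thus have $\osc_\Sigma\ln v(e^s\,\cdot)\ge\ln(\beta/\beta_1)>0$. On the other hand, \eqref{eq:morrey} and Lemma~\ref{lem:energy} give
\[
 \int_0^\infty\Big(\osc_\Sigma\ln v(e^s\,\cdot)\Big)^N\dd s\le C\int_{\RN}F(\nabla\ln v)^N\dd x<\infty.
\]
Hence $|Z_\beta|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Let $\beta>\gamma_0$. If $s_0$ is large, \eqref{eq:cone} and the definition of $Z_\beta$ give
\[
 \infty>\int_{\RN}|V|e^{Nu}\dd x\ge c\,\mu(\Sigma\cap\Gamma)\int_{(s_0,\infty)\setminus Z_\beta}e^{(N+\gamma-N\beta)s}\dd s.
\]
Here $\mu(\Sigma\cap\Gamma)>0$, and the last integral is over a set of infinite measure. Therefore $N+\gamma-N\beta<0$. Letting $\beta\downarrow\gamma_0$ yields $\gamma_0\ge1+\gamma/N>0$, and so $M>0$.
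\end{proof}

\section{The Pohozaev boundary limit and convergence on annuli}\label{sec:annular}

This section does not use the cone condition. We begin with three standard facts.

First, strict convexity makes the maximizer in the definition of $F^0(x)$ unique for $x\ne0$. Hence $F^0$ is $C^1$ away from zero, and $\nabla F^0(x)$ is that maximizer. Write $n=\nabla F^0$ on $\Sigma$. With the Lagrange multiplier rule we obtain
\begin{equation}\label{eq:dual}
 F(n)=1,\qquad\theta\cdot n=1,\qquad a_N(n)=\theta,\qquad\nu\dH=n\dd\mu\quad\text{on }\Sigma.
\end{equation}
In particular, $a_N(\nabla\ln F^0)=x/(F^0)^N$, which is divergence free for $x\ne0$.

Second,
\begin{equation}\label{eq:convex}
 \Phi_N(\zeta)-\Phi_N(\xi)-a_N(\xi)\cdot(\zeta-\xi)\ge c\,|\zeta-\xi|^N\qquad\text{for }\xi,\zeta\in\RN.
\end{equation}
Indeed, \eqref{ass:F} gives $D^2\Phi_N\ge F^{N-2}D^2(F^2/2)\ge\lambda_FF^{N-2}I$, and at least half of the segment $[\xi,\zeta]$ lies at distance at least $|\zeta-\xi|/4$ from the origin. Taylor's formula proves \eqref{eq:convex} when the segment avoids the origin, and continuity covers the other case.

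Third, if $\Omega$ is a Wulff ball or annulus and $z\in C^1(\overline\Omega)$, then
\begin{equation}\label{eq:green}
 \int_\Omega\big(a_N(\nabla v)\cdot\nabla z+fz\big)\dd x=\int_{\partial\Omega}z\,a_N(\nabla v)\cdot\nu\dH.
\end{equation}
This follows from \eqref{eq:v} by mollifying the continuous field $a_N(\nabla v)$. The choice $z=1$ gives the flux through each sphere:
\begin{equation}\label{eq:flux}
 \int_\Sigma a_N(p(s,\theta))\cdot n\dd\mu=\int_{W_{e^s}}f\dd x\to M\quad\text{as }s\to\infty.
\end{equation}

\subsection{Gradient convergence on spheres}

We measure the deviation from the logarithmic profile on $\partial W_{e^s}$ by
\[
 \var(s)=\int_\Sigma\Big(|p(s,\theta)-\gamma_0n|^N+e^{Ns}|f(e^s\theta)|\Big)\dd\mu.
\]

\begin{prop}\label{prop:mean}
As $L\to\infty$, we have $\int_0^L\min\{1,\var(s)\}\dd s=o(L)$.
\end{prop}

\begin{proof}
With $\xi=p$ and $\zeta=\gamma_0n$, inequality \eqref{eq:convex} reads
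\[
 c\,|p-\gamma_0n|^N\le\frac{\gamma_0^N}N+\frac{F(p)^N}{N'}-\gamma_0\,a_N(p)\cdot n.
\]
Integrate over $\Sigma$, use \eqref{eq:flux} and $\omega\gamma_0^N=M\gamma_0$, and multiply by $N'$:
\begin{equation}\label{eq:excess}
 c\int_\Sigma|p-\gamma_0n|^N\dd\mu\le\int_\Sigma F(p)^N\dd\mu-M\gamma_0+o(1)\quad\text{as }s\to\infty.
\end{equation}
Fix $\beta>\gamma_0$ and let $G=(0,L)\setminus Z_\beta$. Then $|G|=L-O(1)$ by Proposition~\ref{prop:spheres}, and $\partial W_{e^s}\subset\{v<\beta L\}$ for every $s\in G$. Integrating \eqref{eq:excess} over $G$ and applying \eqref{eq:key}, we find
\[
 c\int_G\int_\Sigma|p-\gamma_0n|^N\dd\mu\dd s\le E(\beta L)-M\gamma_0L+o(L)\le M(\beta-\gamma_0)L+o(L).
\]
Therefore
\[
 \int_0^L\min\{1,\var(s)\}\dd s\le|Z_\beta|+\|f\|_{L^1}+c^{-1}M(\beta-\gamma_0)L+o(L),
\]
where $c$ depends only on $N$ and $F$. Divide by $L$, let $L\to\infty$, and then let $\beta\downarrow\gamma_0$.
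\end{proof}

\begin{lem}\label{lem:limits}
If $\var(\ln r_j)\to0$, then \eqref{eq:PB} holds and $\chi(\ln r_j)\to0$, where
\[
 \chi(s)=\|a_N(p(s,\cdot))-a_N(\gamma_0n)\|_{L^{N'}(\Sigma,\mu)}.
\]
\end{lem}

\begin{proof}
The first limit in \eqref{eq:PB} is contained in the definition of $\var$. If $H(\theta,\xi)$ is continuous and $|H|\le C(1+|\xi|^N)$, then $g\mapsto\int_\Sigma H(\theta,g(\theta))\dd\mu$ is continuous on $L^N(\Sigma;\RN)$, by Vitali's theorem. Since $p(\ln r_j,\cdot)\to\gamma_0n$ in that space, we get $\chi(\ln r_j)\to0$. For the same reason, using $\mathcal P_u=\mathcal P_v$ and \eqref{eq:dual},
\[
 \int_{\partial W_{r_j}}\mathcal P_u\cdot\nu\dH
 =\int_\Sigma\big[(\theta\cdot p)\,a_N(p)\cdot n-\Phi_N(p)\big]_{s=\ln r_j}\dd\mu
 \to\omega\Big(1-\frac1N\Big)\gamma_0^N.
\]
This limit equals $(N-1)\kappa_N\gamma_0^N$.
\end{proof}

\subsection{From spheres to annuli}

Let $\Omega=\{\rho_1<F^0<\rho_2\}$ with $e^{-1}\le\rho_1\le1$ and $e\le\rho_2\le e^2$. After subtraction of a suitable constant, every $z\in C^1(\overline\Omega)$ satisfies
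\begin{equation}\label{eq:sobolev}
 \|z\|_{L^N(\partial\Omega)}\le C\|\nabla z\|_{L^N(\Omega)},\qquad
 \|z\|_{L^q(\Omega)}\le Cq^{1/N'}\|\nabla z\|_{L^N(\Omega)}\quad(2\le q<\infty),
\end{equation}
with $C=C(N,F)$. These annuli are uniformly bi-Lipschitz equivalent, so it is enough to consider one of them and $z$ of mean zero. The first estimate then combines the trace and Poincar\'e inequalities. The second is the usual $L^q$ form of Trudinger's inequality, which states that $\int_\Omega\exp(c|z|^{N'})\dd x\le C$ whenever $\|z\|_{W^{1,N}(\Omega)}\le1$; see~\cite{Tru}, or apply \cite[Theorem~7.15]{GT} to an extension of $z$. To pass to the $L^q$ form, use $t^m\le m^me^t$ with $m=q/N'$.

For each integer $k\ge0$, choose $s_k\in[k,k+1]$ with
\begin{equation}\label{eq:sk}
 \min\{1,\var(s_k)\}\le\int_k^{k+1}\min\{1,\var(s)\}\dd s.
\end{equation}
Put $h=\gamma_0\ln F^0$ and
\[
 D_k=\int_{W_{e^{k+1}}\setminus W_{e^k}}|\nabla(v-h)|^N\dd x,\qquad
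 \delta_k=\int_{W_{e^{k+2}}\setminus W_{e^{k-1}}}|f|\dd x.
\]

\begin{lem}\label{lem:fill}
If \eqref{eq:upper} holds, then for all $k\ge2$,
\[
 D_k^{1/N'}\le C\big(\chi(s_{k-1})+\chi(s_{k+1})+k\delta_k+ke^{-k}\big).
\]
\end{lem}

\begin{proof}
On $\Omega=\{e^{s_{k-1}-k}<F^0<e^{s_{k+1}-k}\}$, set
\[
 v_k(y)=v(e^ky),\qquad f_k(y)=e^{Nk}f(e^ky),\qquad X=a_N(\nabla v_k)-a_N(\nabla h).
\]
Then $\diver X=f_k$. Let $z$ be $v_k-h$ minus the constant required in \eqref{eq:sobolev}. Adding \eqref{eq:convex} to the same inequality with $\xi$ and $\zeta$ interchanged gives $X\cdot\nabla z\ge c|\nabla z|^N$. Integration by parts as in \eqref{eq:green} now yields
\[
 c\,\|\nabla z\|_{L^N(\Omega)}^N\le\int_{\partial\Omega}z\,X\cdot\nu\dH-\int_\Omega f_kz\dd y.
\]
By scaling, $D_k\le\|\nabla z\|_{L^N(\Omega)}^N$. Thus H\"older's inequality and \eqref{eq:sobolev} give, with $q'=q/(q-1)$,
\begin{equation}\label{eq:fill}
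 D_k^{1/N'}\le\|\nabla z\|_{L^N(\Omega)}^{N-1}\le C\|X\|_{L^{N'}(\partial\Omega)}+Cq^{1/N'}\|f_k\|_{L^{q'}(\Omega)}.
\end{equation}
By homogeneity, the boundary norm is at most $C(\chi(s_{k-1})+\chi(s_{k+1}))$.

Take $q=k^{N'}\ge k$. Since $u$ is bounded above, \eqref{eq:upper} gives $|f_k|\le e^{Cq}$ in $\Omega$. Hence
\[
 \|f_k\|_{L^{q'}(\Omega)}\le\|f_k\|_{L^\infty(\Omega)}^{1/q}\|f_k\|_{L^1(\Omega)}^{1-1/q}\le C\delta_k^{1-1/q}.
\]
Finally, $\delta_k^{1-1/q}=e\,\delta_k^{1-1/q}(e^{-q})^{1/q}\le e(\delta_k+e^{-k})$. Insert this and $q^{1/N'}=k$ in \eqref{eq:fill}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:annular}}

\begin{proof}[Proof of Theorem~\ref{thm:annular}]
Proposition~\ref{prop:mean} implies $\liminf_{s\to\infty}\var(s)=0$, so (i) follows from Lemma~\ref{lem:limits}.

For (ii), consider the nonnegative numbers
\[
 m_k=\min\{1,\var(s_k)\}+k\delta_k.
\]
Their Ces\`aro means tend to zero. For the first summand this follows from \eqref{eq:sk} and Proposition~\ref{prop:mean}. For the second, $\sum_k\delta_k\le3\|f\|_{L^1}$, so $\sum_{k\le L}(k/L)\delta_k\to0$ by dominated convergence. For each fixed $j$, the Ces\`aro means of $k\mapsto\sum_{|i|\le j}m_{k+i}$, $k\ge j$, then tend to zero too. We can therefore choose $k_j\ge2j$ with
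\[
 \sum_{|i|\le j}m_{k_j+i}\le\frac1j.
\]
For every fixed integer $i$ we have $\var(s_{k_j+i})\to0$ and $(k_j+i)\delta_{k_j+i}\to0$ as $j\to\infty$. Lemmas~\ref{lem:limits} and~\ref{lem:fill} give $D_{k_j+i}\to0$ for every fixed $i$.

Set $R_j=\exp(s_{k_j})$. By Lemma~\ref{lem:limits}, \eqref{eq:PB} holds with $r_j=R_j$. Given $0<a<b$, the first integral in \eqref{eq:annular} is at most $C\sum_{|i|\le I}D_{k_j+i}$, with $I$ depending only on $a$ and $b$. It therefore tends to zero. After scaling, this says that $\nabla[u(R_j\,\cdot)]\to-\nabla h$ in $L^N(W_b\setminus W_a)$. The second limit in \eqref{eq:annular} follows, because
\[
 \int_{W_b\setminus W_a}F(\nabla h)^N\dd y=\omega\gamma_0^N\ln\frac ba.
\]
The function $u(R_j\,\cdot)+h-\alpha_j$ has mean zero on $W_2\setminus\overline{W_1}$. Poincar\'e's inequality on the connected annuli $W_b\setminus\overline{W_a}$, with $a<1$ and $b>2$, gives \eqref{eq:strong}.
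\end{proof}

\section{The Pohozaev identity and unconditional rigidity}\label{sec:rigidity}

\subsection{The identity on Wulff balls}

Pohozaev identities for $C^1$ solutions are well known~\cite{DMS}. We include a proof by convexity, which is the argument of \cite[Lemma~4.1]{LTW} specialized to dilations. Only here is $V$ differentiated; Sections~\ref{sec:mass} and~\ref{sec:annular} apply to every locally bounded Borel function $V$.

\begin{lem}\label{lem:pohozaev}
For every $r>0$,
\begin{equation}\label{eq:pohozaev}
 \int_{W_r}(x\cdot\nabla V)e^{Nu}\dd x=\int_{\partial W_r}(N\mathcal P_u+xf)\cdot\nu\dH-N\int_{W_r}f\dd x.
\end{equation}
\end{lem}

\begin{proof}
Let $u_\lambda(x)=u(\lambda x)$ for $\lambda>0$. By convexity of $\Phi_N$, the function
\[
 J(\lambda)=\int_{W_r}\big[\Phi_N(\nabla u_\lambda)-a_N(\nabla u)\cdot\nabla u_\lambda\big]\dd x
\]
has a minimum at $\lambda=1$. A change of variables in the first term and \eqref{eq:green} in the second give
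\[
 J(\lambda)=\int_{W_{\lambda r}}\Phi_N(\nabla u)\dd x-\int_{W_r}fu_\lambda\dd x-\int_{\partial W_r}u_\lambda\,a_N(\nabla u)\cdot\nu\dH.
\]
This expression is differentiable because $u\in C^1$, and $J'(1)=0$ reads
\[
 \int_{\partial W_r}\mathcal P_u\cdot\nu\dH=-\int_{W_r}f\,x\cdot\nabla u\dd x.
\]
It remains to integrate $\diver(xf)=Nf+(x\cdot\nabla V)e^{Nu}+Nf\,x\cdot\nabla u$ over $W_r$.
\end{proof}

Apply \eqref{eq:pohozaev} at the radii of Theorem~\ref{thm:annular}(i). For every solution in the class \eqref{eq:class}, we obtain
\begin{equation}\label{eq:global}
 \lim_{j\to\infty}\int_{W_{r_j}}(x\cdot\nabla V)e^{Nu}\dd x=M\big((N-1)\gamma_0-N\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Suppose that a solution exists. Theorem~\ref{thm:mass} gives $M>0$ and $\gamma_0\ge1+\gamma/N\ge N/(N-1)$, so the right side of \eqref{eq:global} is nonnegative. The integrand on the left is continuous and nonpositive, so it vanishes identically. Then $V$ is constant on each ray from the origin, and hence $V\equiv V(0)$. This is incompatible with \eqref{eq:cone} for $\gamma>0$.
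\end{proof}

\end{document}
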